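\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ind}{ind}

\title{A Three-Halves Power Bound on the Degree of a Monotone Boolean Function in Terms of its Randomized Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a monotone Boolean function computed by a bounded-error randomized algorithm with $q$ queries has degree at most $48q^{3/2}$ over $\RR$. The best previous bound was $O(q^{1.943})$, due to Kothari (2026), and the exponent cannot be less than $1.326$. More generally, the degree is at most $48kq^{3/2}$ if the function changes value at most $k$ times along any chain of inputs.

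The main step is topological: the input distribution can be chosen so that all variables of a maximum degree monomial have the same influence. We also prove a randomized version of the theorem of Kahn, Saks and Sturtevant. If a nonconstant monotone function of $n$ variables can be computed with fewer than $(n/48)^{2/3}$ randomized queries, then its simplicial complex is contractible.
\end{abstract}

\section{Introduction}

A Boolean function $f:\{0,1\}^n\to\{0,1\}$ agrees on $\{0,1\}^n$ with exactly one real multilinear polynomial, whose degree is written $\deg(f)$. Nisan and Szegedy~\cite{NS94} showed that degree is polynomially related to query complexity, and that a function of degree $d$ has at most $d2^{d-1}$ relevant variables. Chiarelli, Hatami and Saks~\cite{CHS20} lowered the second bound to its correct order, $O(2^d)$. Our subject is the first relation, for randomized algorithms. Background on these measures can be found in~\cite{BdW02}.

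Let $D(f)$ be the least depth of a decision tree for $f$. Let $R(f)$ be the least $q$ for which some distribution over trees of depth at most $q$ errs with probability at most $1/3$ on every input. (In \cite{CHS20} this symbol has a different meaning.) Let $R_0(f)$ be the least worst-case expected number of queries of a randomized algorithm that never errs.

A \emph{maxonomial} of $f$ is the set of variables of a monomial of degree $\deg(f)$ with nonzero coefficient. A decision tree for $f$ must, on some input, query every variable of a given maxonomial. Hence $\deg(f)\le D(f)$, which is the principle behind the lower bounds of Rivest and Vuillemin~\cite{RV76}. A randomized algorithm can make fewer queries, and the question is how many fewer.

The binary NAND tree has $\deg(f)=\Omega(R(f)^{1.326})$. Saks and Wigderson~\cite{SW86} conjectured that this function gives the largest gap between $D$ and $R_0$. Ambainis et al.~\cite{ABB17} refuted the conjecture with non-monotone functions, but the NAND tree still gives the largest known gap between $\deg$ and $R$. In the other direction, the results of Nisan~\cite{Nis91} give $\deg(f)=O(R(f)^3)$ for all $f$, and $\deg(f)=O(R(f)^2)$ for monotone $f$. Huang's sensitivity theorem~\cite{Hua19} extends the quadratic bound to all $f$. Recently Kothari~\cite{Kot26} used a shrinkage argument to prove $\deg(f)=O(R(f)^{1.943})$. As far as we know, this was also the best bound for monotone functions.

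The \emph{alternation number} $\alt(f)$ is the largest number of times that $f$ changes value along a chain $x^0<x^1<\dots<x^k$ in $\{0,1\}^n$ (see \cite{LZ17}). Nonconstant monotone functions have $\alt(f)=1$. By a theorem of Markov~\cite{Mar58}, a function computed by AND gates, OR gates and $t$ NOT gates has $\alt(f)<2^{t+1}$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Every Boolean function $f$ satisfies
\[
\deg(f)\le 48\,\alt(f)\,R(f)^{3/2}.
\]
In particular, $\deg(f)\le 48R(f)^{3/2}$ for every monotone $f$.
\end{theorem}

This is asymptotically stronger than Kothari's bound whenever $\alt(f)\le R(f)^{0.44}$. It does not improve his exponent for arbitrary functions, and it does not reach the exponent of the NAND tree.

Like \cite{NS94} and \cite{CHS20}, we count variables by giving each a weight and comparing individual weights with the total. The inequalities that we use for this come from O'Donnell, Saks, Schramm and Servedio~\cite{OSSS05} and from O'Donnell and Servedio~\cite{OS07}. They were combined in \cite{OSSS05} to prove $R_0(f)\ge n^{2/3}$ for nonconstant monotone functions that are invariant under a transitive group. There, symmetry guarantees that all the weights are equal. The new point here is that a maxonomial can take the place of symmetry. Our key lemma, proved in Section~\ref{sec:key}, is:

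\begin{lemma}\label{lem:key}
Let $f$ be a Boolean function of $n\ge1$ variables with $\deg(f)=n$. Let $\Phi:[0,1]^n\to\RR$ be continuous and equal to $f$ on $\{0,1\}^n$. Let $a_1,\dots,a_n:[0,1]^n\to[0,\infty)$ be continuous, with $a_i(p)=0$ whenever $p_i\in\{0,1\}$. Then there is a point $p\in[0,1]^n$ with
\[
\Phi(p)=\tfrac12\qquad\text{and}\qquad a_1(p)=\dots=a_n(p).
\]
\end{lemma}

We now define the weights. For $p\in[0,1]^n$, let $\mu_p$ be the product distribution in which $x_i=1$ with probability $p_i$. Call $i$ \emph{pivotal} at $x$ if flipping $x_i$ changes $f(x)$. Put
\[
F(p)=\E_{\mu_p}f,\qquad w_i(p)=p_i(1-p_i)\Pr_{\mu_p}[i\text{ is pivotal}].
\]
For $s\in\RR$, define $p^{(s)}\in[0,1]^n$ by
\begin{equation}\label{eq:shift}
p^{(s)}_i=\frac{p_ie^s}{1-p_i+p_ie^s},\qquad\text{so that}\qquad \frac{d}{ds}p^{(s)}_i=p^{(s)}_i\bigl(1-p^{(s)}_i\bigr).
\end{equation}
Given $q\ge1$, let $\ell=2/(3\sqrt q)$ and
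\[
\bar F(p)=\frac1\ell\int_0^\ell F(p^{(s)})\,ds,\qquad \bar w_i(p)=\frac1\ell\int_0^\ell w_i(p^{(s)})\,ds.
\]
This averaging lets us handle both errors and alternations. In Section~\ref{sec:weights} we prove:

\begin{lemma}\label{lem:weights}
Let $f$ be a Boolean function of $n$ variables, let $q\ge1$ and let $p\in[0,1]^n$.
\begin{enumerate}
\item[(a)] $\sum_i\bar w_i(p)\le\frac32\sqrt q\,\alt(f)$.
\item[(b)] If $R(f)\le q$ and $\bar F(p)=\frac12$, then $\max_i\bar w_i(p)\ge\frac1{32q}$.
\end{enumerate}
\end{lemma}

Theorem~\ref{thm:main} follows from the two lemmas. We may assume that $f$ is not constant. Setting the variables outside a maxonomial to $0$ preserves the degree and does not increase $R$ or $\alt$, so we may also assume that $\deg(f)=n$. Take $q=R(f)$. The map $p_i\mapsto p_i^{(s)}$ fixes $0$ and $1$, so Lemma~\ref{lem:key} applies with $\Phi=\bar F$ and $a_i=\bar w_i$. At the point $p$ that it provides, Lemma~\ref{lem:weights} gives
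\[
\frac{n}{32q}\le\sum_i\bar w_i(p)\le\frac32\sqrt q\,\alt(f),
\]
which is the theorem. In Section~\ref{sec:bounds} we discuss the best possible exponent for monotone functions.

For monotone functions, a weaker hypothesis than full degree is enough. Write $[n]=\{1,\dots,n\}$ and identify inputs with subsets of $[n]$. If $f$ is monotone and nonconstant, then $\Delta_f=\{S\subseteq[n]:f(S)=0\}$ is a simplicial complex. Kahn, Saks and Sturtevant~\cite{KSS84} proved that $\Delta_f$ is contractible if $D(f)<n$. In Section~\ref{sec:contractible} we prove a version for randomized algorithms.

\begin{theorem}\label{thm:contractible}
Let $f$ be a nonconstant monotone function of $n$ variables. If $R(f)<(n/48)^{2/3}$, then $\Delta_f$ is contractible.
\end{theorem}

Up to sign, the coefficient of $x_1\cdots x_n$ in $f$ is the reduced Euler characteristic of $\Delta_f$. Theorem~\ref{thm:contractible} therefore contains the monotone case of Theorem~\ref{thm:main}.

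For monotone graph properties, Sun and Wang~\cite{SuW26} recently proved a lower bound of order $n^{3/4}$ in the number $n$ of variables. This is stronger than what our theorems give for that class. Our bounds, on the other hand, require no symmetry. For example, let $G$ be any graph with $m\ge1$ edges, each of which lies on a simple path between two given vertices $u$ and $v$. For a set $A$ of edges, let $f(A)=1$ if $A$ connects $u$ to $v$. Add a new edge $e=uv$, and let $r$ be the rank function of the resulting cycle matroid. This matroid is connected, since every edge shares a circuit with $e$. We have $1-f(A)=r(A\cup\{e\})-r(A)$, so the coefficient of $x_1\cdots x_m$ in $f$ is $\pm\sum_B(-1)^{|B|}r(B)$, summed over all subsets of the matroid. Crapo~\cite{Cra67} proved that this sum is nonzero for every connected matroid with at least two elements. Thus $R(f)\ge(m/48)^{2/3}$ for every such graph $G$.

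\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

The lemma asks for a solution of $n$ equations in $n$ unknowns. We show that the Brouwer degree of this system is, up to sign, the top coefficient of $f$.

We use the following standard facts \cite[Chapter 1]{Dei85}. A continuous map $\Psi:[0,1]^n\to\RR^n$ with no zero on the boundary of the cube has a Brouwer degree, an integer that we denote by $\ind(\Psi)$.
\begin{itemize}
\item If $\Psi$ has no zero, then $\ind(\Psi)=0$.
\item $\ind(\Psi)$ is constant along any homotopy that has no zero on the boundary.
\item Suppose that $\Psi$ has finitely many zeros, and that near each of them it is continuously differentiable with nonsingular Jacobian. Then $\ind(\Psi)$ is the sum of the signs of the Jacobian determinants at the zeros.
\end{itemize}

Suppose that the lemma is false. Then the map
\[
\Psi_0=\bigl(\Phi-\tfrac12,\ a_1-a_n,\ \dots,\ a_{n-1}-a_n\bigr)
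\]
has no zero, so $\ind(\Psi_0)=0$. We compare it with a map whose zeros can be listed. Let
\[
b_i(p)=p_i(1-p_i),\qquad \psi(p)=\frac14-\min_{x:f(x)=1}\|p-x\|_1,
\]
and put $\Psi_1=(\psi,\ b_1-b_n,\ \dots,\ b_{n-1}-b_n)$.

\begin{claim}\label{claim:boundary}
For every $\lambda\in[0,1]$, the map $\Psi_\lambda=(1-\lambda)\Psi_0+\lambda\Psi_1$ has no zero on the boundary of the cube.
\end{claim}

\begin{proof}
For $\lambda=0$ this holds by assumption. Let $\lambda>0$, and suppose that $\Psi_\lambda(p)=0$ and $p_j\in\{0,1\}$. The $n$ numbers $(1-\lambda)a_i(p)+\lambda b_i(p)$ are equal, and the one with $i=j$ is $0$. So all of them are $0$. Since $a_i\ge0$ and $b_i\ge0$, we get $b_i(p)=0$ for every $i$. Thus $p\in\{0,1\}^n$.

If $f(p)=1$, then $\Phi(p)-\frac12=\frac12$ and $\psi(p)=\frac14$. If $f(p)=0$, then $\Phi(p)-\frac12=-\frac12$ and $\psi(p)\le-\frac34$. In both cases the first coordinate of $\Psi_\lambda(p)$ is nonzero, a contradiction.
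\end{proof}

\begin{claim}\label{claim:count}
$\ind(\Psi_1)=\pm\sum_{x\in\{0,1\}^n}(-1)^{|x|}f(x)$.
\end{claim}

\begin{proof}
A zero $p$ of $\Psi_1$ is at $\ell_1$-distance $\frac14$ from a unique $x$ with $f(x)=1$. Near this $x$ use the coordinates $y_i=|p_i-x_i|$. Wherever $\sum_iy_i<\frac12$, the map $\Psi_1$ equals
\[
\Bigl(\tfrac14-\sum_iy_i,\ \ y_1(1-y_1)-y_n(1-y_n),\ \dots,\ y_{n-1}(1-y_{n-1})-y_n(1-y_n)\Bigr).
\]
The function $y(1-y)$ is strictly increasing on $[0,\frac12]$. So this region contains exactly one zero, the interior point $y_1=\dots=y_n=\frac1{4n}$.

At that point the Jacobian with respect to $y$ has the rows $-(1,\dots,1)$ and $(1-\frac1{2n})(e_i-e_n)$ for $i<n$, where $e_i$ is the $i$th unit vector. These rows are linearly independent and do not depend on $x$. The change of coordinates from $p$ to $y$ has determinant $(-1)^{|x|}$. Summing over all $x$ with $f(x)=1$ proves the claim.
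\end{proof}

The coefficient of $x_1\cdots x_n$ in $f$ is $\sum_x(-1)^{n-|x|}f(x)$, and it is nonzero because $\deg(f)=n$. Claim~\ref{claim:count} therefore gives $\ind(\Psi_1)\ne0$, while Claim~\ref{claim:boundary} gives $\ind(\Psi_1)=\ind(\Psi_0)=0$. This contradiction proves Lemma~\ref{lem:key}.

\section{Bounds on the exponent}\label{sec:bounds}

Let $\alpha^*$ be the infimum of all $\alpha$ such that $\deg(f)=O(R(f)^\alpha)$ for monotone $f$. What we know is:

\begin{theorem}\label{thm:alpha}
$1.326\le\alpha^*\le 3/2$.
\end{theorem}

The upper bound is Theorem~\ref{thm:main}. The lower bound is due to Snir~\cite{Sni85} and to Saks and Wigderson~\cite{SW86}, and we recall the example.

Let $N_0$ be a single variable, and let $N_h=1-N_{h-1}(x)N_{h-1}(y)$ for disjoint sets of variables $x$ and $y$. Then $\deg(N_h)=2^h$, and $N_h$ is monotone for even $h$. To evaluate $N_h$, evaluate a randomly chosen one of its two subformulas, and evaluate the other only if the first equals $1$. Let $c_h^b$ be the worst-case expected cost on inputs with value $b$. Then
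\[
c_h^0\le2c_{h-1}^1,\qquad c_h^1\le c_{h-1}^0+\tfrac12c_{h-1}^1.
\]
The largest eigenvalue of this recurrence is $\kappa=(1+\sqrt{33})/4$. Hence $R(N_h)=O(R_0(N_h))=O(\kappa^h)$, and $\alpha^*\ge1/\log_2\kappa>1.326$.

If the Saks--Wigderson conjecture holds for monotone functions, with $R$ in place of $R_0$, then this example determines $\alpha^*$. Improving the upper bound seems to require more than equal weights. Benjamini, Schramm and Wilson~\cite{BSW05} constructed balanced monotone functions that can be evaluated on a uniformly random input while reading each variable with probability $O(n^{-1/3}\log n)$. For these functions, the combination of the two inequalities in the next section is tight up to logarithmic factors.

\section{Proof of Lemma~\ref{lem:weights}}\label{sec:weights}

Fix $p$. We write $\E_s$, $\Pr_s$ and $\Cov_s$ for expectation, probability and covariance under $\mu_{p^{(s)}}$.

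We begin with part (a). Let $k(x)$ be the largest number of times that $f$ changes value along a chain ending at $x$, so that $0\le k(x)\le\alt(f)$. Let $x^{i\to b}$ denote $x$ with its $i$th coordinate set to $b$. A chain ending at $x^{i\to0}$ can be extended to $x^{i\to1}$. Hence $k(x^{i\to1})-k(x^{i\to0})$ is always nonnegative, and it is at least $1$ when $i$ is pivotal at $x$. By \eqref{eq:shift} and the chain rule,
\[
\frac d{ds}\E_sk=\sum_ip_i^{(s)}\bigl(1-p_i^{(s)}\bigr)\,\E_s\bigl[k(x^{i\to1})-k(x^{i\to0})\bigr]\ge\sum_iw_i(p^{(s)}).
\]
Integrating over $[0,\ell]$ gives $\ell\sum_i\bar w_i(p)\le\alt(f)$, which is (a).

Part (b) uses two known facts about decision trees. We prove them in the form that we need. Let $T$ be a deterministic tree that never repeats a query, and let $g:\{0,1\}^n\to\{0,1\}$ be the function it computes. Let $Q(x)$ be the set of variables that $T$ queries on $x$, and put
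\[
\delta_i(s)=\Pr_s[i\in Q(x)],\qquad S_s(x)=\sum_{i\in Q(x)}\bigl(x_i-p_i^{(s)}\bigr).
\]
The first fact is the computation behind the influence bound of \cite{OS07}.

\begin{claim}\label{claim:score}
We have $\E_sS_s=0$ and $\E_s|S_s|\le\frac12\sqrt{\E_s|Q|}$. If $h:\{0,1\}^n\to\RR$ is constant on each leaf of $T$, then $\frac d{ds}\E_sh=\E_s[hS_s]$.
\end{claim}

\begin{proof}
List the terms of $S_s$ in the order in which the variables are queried. Given the previous answers, each term has mean $0$ and variance at most $\frac14$. Thus $\E_sS_s=0$ and $\E_sS_s^2\le\frac14\E_s|Q|$, and Cauchy--Schwarz gives the bound on $\E_s|S_s|$.

The probability of a leaf is a product of factors $p_i^{(s)}$ and $1-p_i^{(s)}$. By \eqref{eq:shift}, differentiating the factor of variable $i$ multiplies it by $x_i-p_i^{(s)}$. So differentiating the probability of the leaf multiplies it by $S_s$. Summing over the leaves gives the last statement.
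\end{proof}

The second fact is the two-function inequality of \cite{OSSS05}. See also \cite{JZ11} for its use with algorithms that make errors.

\begin{claim}\label{claim:osss}
$\Cov_s(f,g)\le\sum_i\delta_i(s)\,w_i(p^{(s)})$.
\end{claim}

\begin{proof}
Write $\mu=\mu_{p^{(s)}}$, and let $x$ and $y$ be independent samples from $\mu$. Let $i_1,\dots,i_m$ be the queries of $T$ on $x$, in order. For $0\le t\le m$, let $z^t$ agree with $x$ on $\{i_{t+1},\dots,i_m\}$ and with $y$ elsewhere. Then $z^m=y$. Also $z^0$ has distribution $\mu$, and $g(z^0)=g(x)$. Therefore
\[
\Cov_s(f,g)=\E\bigl[(g(x)-\tfrac12)(f(z^0)-f(y))\bigr]\le\frac12\sum_{t\ge1}\Pr\bigl[t\le m,\ f(z^{t-1})\ne f(z^t)\bigr].
\]

Condition on $x$ reaching a given node $v$ at depth $t-1$, and let $i$ be the variable queried at $v$. The point $z^{t-1}$ is obtained by running the subtree at $v$ on coordinates of $x$ that have not yet been examined, and filling in all other coordinates from $y$. So its conditional distribution is $\mu$, and it is independent of $y_i$. The point $z^t$ is $z^{t-1}$ with its $i$th coordinate replaced by $y_i$. The conditional probability that $f(z^{t-1})\ne f(z^t)$ is therefore $2w_i(p^{(s)})$. Summing over all nodes $v$ proves the claim.
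\end{proof}

We now prove part (b). Let $\nu$ be the distribution obtained by choosing $s$ uniformly from $[0,\ell]$ and then sampling from $\mu_{p^{(s)}}$. By hypothesis, $\E_\nu f=\bar F(p)=\frac12$. Since $R(f)\le q$, some tree $T$ of depth at most $q$ computes a function $g$ with $\Pr_\nu[f\ne g]\le\frac13$. Then
\[
\E_\nu\bigl[(f-\tfrac12)g\bigr]=\E_\nu\bigl[(f-\tfrac12)(g-\tfrac12)\bigr]=\tfrac14\bigl(1-2\Pr_\nu[f\ne g]\bigr)\ge\tfrac1{12}.
\]
The average of $\E_sf-\frac12$ over $s\in[0,\ell]$ is $0$. So the left side also equals
\[
\frac1\ell\int_0^\ell\Cov_s(f,g)\,ds+\frac1\ell\int_0^\ell\bigl(\E_sf-\tfrac12\bigr)\bigl(\E_sg-\E_{\ell/2}\,g\bigr)\,ds.
\]
By Claim~\ref{claim:score}, $\bigl|\frac d{ds}\E_sg\bigr|=\bigl|\E_s[(g-\frac12)S_s]\bigr|\le\sqrt q/4$. The second term is therefore at most $\frac12\cdot\frac\ell2\cdot\frac{\sqrt q}4=\frac1{24}$, and so
\begin{equation}\label{eq:cov}
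\frac1\ell\int_0^\ell\Cov_s(f,g)\,ds\ge\frac1{24}.
\end{equation}

Next we bound the query probabilities uniformly in $s$. Let $\delta_i^*=\max_{0\le s\le\ell}\delta_i(s)$. The event $i\in Q(x)$ is determined by the leaf that $x$ reaches, so Claim~\ref{claim:score} gives
\[
\sum_i|\delta_i'(s)|\le\E_s\bigl[|Q|\cdot|S_s|\bigr]\le\tfrac12q^{3/2}.
\]
Consequently
\begin{equation}\label{eq:delta}
\sum_i\delta_i^*\le\sum_i\delta_i(0)+\int_0^\ell\sum_i|\delta_i'(s)|\,ds\le q+\frac\ell2q^{3/2}=\frac{4q}3.
\end{equation}
Combining \eqref{eq:cov}, Claim~\ref{claim:osss} and \eqref{eq:delta}, we get
\[
\frac1{24}\le\sum_i\delta_i^*\,\bar w_i(p)\le\frac{4q}3\max_i\bar w_i(p).
\]
This proves (b), and completes the proofs of Lemma~\ref{lem:weights} and Theorem~\ref{thm:main}.

For monotone functions and algorithms without error, no averaging is needed and the constant can be taken to be $1$.

\begin{proposition}\label{prop:zero}
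Every monotone Boolean function $f$ satisfies $\deg(f)\le R_0(f)^{3/2}$.
\end{proposition}

\begin{proof}
As before, we may assume that $\deg(f)=n\ge1$. Lemma~\ref{lem:key}, with $\Phi=F$ and $a_i=w_i$, gives a point $p$ at which $F(p)=\frac12$ and all the $w_i(p)$ have a common value $w$. Let $r=R_0(f)$. Some tree computing $f$ makes at most $r$ queries on average under $\mu_p$. For this tree, Claim~\ref{claim:osss} at $s=0$ gives $\frac14\le rw$.

Since $f$ is monotone, $\partial F/\partial p_i$ is the probability that $i$ is pivotal. By \eqref{eq:shift} and Claim~\ref{claim:score},
\[
nw=\frac d{ds}\E_sf\Big|_{s=0}=\E_0\bigl[(f-\tfrac12)S_0\bigr]\le\frac{\sqrt r}4.
\]
Hence $n\le4r\cdot nw\le r^{3/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:contractible}}\label{sec:contractible}

For a monotone function, the weights $\bar w_i$ form a gradient. If they are never close to equal on the surface $\bar F=\frac12$, then a gradient flow on that surface yields a contraction of $\Delta_f$.

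Let $q=R(f)$, and put $\eta=1/(48q^{3/2})-1/n$. By hypothesis $\eta>0$. Let $\one$ be the all-ones vector. For $\theta\in\RR^n$, define $p(\theta)$ by $p(\theta)_i=1/(1+e^{-\theta_i})$, so that $p(\theta)^{(s)}=p(\theta+s\one)$. The function $G(\theta)=\bar F(p(\theta))$ is smooth. Since $f$ is monotone,
\[
\frac{\partial G}{\partial\theta_i}(\theta)=\bar w_i(p(\theta)).
\]
These derivatives have a positive sum, because $f$ is nonconstant and $\mu_{p(\theta)}$ has full support.

Let $H=\{u\in\RR^n:\sum_iu_i=0\}$. For $u\in H$, the function $t\mapsto G(u+t\one)$ is strictly increasing, with limits $0$ and $1$. So there is a unique number $t(u)$ with $G(u+t(u)\one)=\frac12$. Let $V(u)$ be the gradient of $G$ at $u+t(u)\one$, scaled so that its coordinates sum to $1$. By the implicit function theorem, $t$ and $V$ are smooth on $H$, and the derivative of $t$ in a direction $h\in H$ is $-\langle V(u),h\rangle$.

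By the two parts of Lemma~\ref{lem:weights}, $\max_iV_i(u)\ge1/(48q^{3/2})$ for every $u$. The smooth vector field $X(u)=\frac1n\one-V(u)$ on $H$ therefore satisfies $\eta\le\|X(u)\|_2\le1$. Being bounded, it generates a continuous flow $\varphi_r:H\to H$ defined for all $r\ge0$. The derivative of $t$ along $X$ is $-\langle V,X\rangle=\|X\|_2^2$, so
\begin{equation}\label{eq:flow}
t(\varphi_r(u))\ge t(u)+\eta^2r\qquad\text{for all }u\in H\text{ and }r\ge0.
\end{equation}

We realize $\Delta_f$ as the space $K$ of probability vectors in $\RR^n$ whose support belongs to $\Delta_f$. Let
\[
U=\{u\in H:t(u)>\ln(2n)\}.
\]

\begin{claim}\label{claim:retract}
There are continuous maps $\iota:K\to U$ and $\rho:U\to K$ such that $\rho\circ\iota$ is homotopic to the identity of $K$.
\end{claim}

\begin{proof}
Let $u\in U$ and $P=\{i:u_i\ge0\}$. For every $s\ge0$, a sample from $\mu_{p(u+(t(u)+s)\one)}$ equals $1$ on all of $P$ with probability at least $1-ne^{-t(u)}>\frac12$. If $f(P)=1$, this would give $G(u+t(u)\one)>\frac12$. Hence $P\in\Delta_f$. In particular $P\ne[n]$, so $u$ has a negative coordinate, and therefore also a positive one. Let $u^+$ be the coordinatewise positive part of $u$. Then $\rho(u)=u^+/\|u^+\|_1$ is supported in $P$, and this defines a continuous map $\rho:U\to K$.

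For $y\in K$ let $\iota(y)=L(y-\frac1n\one)$, where $L>0$ is a constant to be chosen. The coordinates of $\iota(y)$ outside the support of $y$ equal $-L/n$. Since that support belongs to $\Delta_f$, every input with $f(x)=1$ has a $1$ outside it. Writing $t=t(\iota(y))$, a union bound gives
\[
\tfrac12=G(\iota(y)+t\one)\le ne^{t+\ell-L/n}.
\]
Thus $t\ge L/n-\ell-\ln(2n)$, and for $L$ large enough $\iota$ maps $K$ into $U$.

Finally, the support of $\rho(\iota(y))$ is contained in the support of $y$. So the segment from $y$ to $\rho(\iota(y))$ lies in $K$, and these segments give the homotopy.
\end{proof}

By \eqref{eq:flow} the set $U$ is nonempty, and hence so is $K$. The set
\[
C=\{\lambda\iota(y):y\in K,\ 0\le\lambda\le1\}
\]
is compact, so by \eqref{eq:flow} there is an $r_0$ with $\varphi_{r_0}(C)\subseteq U$. The same inequality shows that the flow maps $U$ into itself.

We now join three homotopies of maps from $K$ to $K$. Claim~\ref{claim:retract} takes the identity to $\rho\circ\iota$. The maps $\rho\circ\varphi_r\circ\iota$, for $0\le r\le r_0$, take this to $\rho\circ\varphi_{r_0}\circ\iota$. The maps $y\mapsto\rho(\varphi_{r_0}(\lambda\iota(y)))$, as $\lambda$ decreases from $1$ to $0$, take this to a constant map. Therefore $K$ is contractible, which proves Theorem~\ref{thm:contractible}.

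\end{document}
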